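\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\e{\mathrm{e}}
\def\p{\partial}
\def\dif{\mathrm{d}}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\mE{\mathbb E}
\def\mP{\mathbb P}
\def\mT{\mathbb T}
\def\mI{\mathbb I}
\def\mD{\mathbb D}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cR{\mathcal R}
\def\sL{\mathscr L}
\def\fd{\mathfrak d}
\def\fm{\mathfrak m}
\def\1{\mathbf 1}
\def\<{\langle}
\def\>{\rangle}
\allowdisplaybreaks

\begin{document}

\title[Heat kernel of degenerate stable-driven SDEs]{Heat kernel of degenerate stable-driven SDEs with unbounded nonlinear drifts}
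\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a chain of $n$ nonlinear differential equations in $\R^d$ in which only the first equation is forced, by a multiplicative rotationally invariant $\alpha$-stable noise. The coefficients are H\"older continuous in space, with arbitrary exponents above the scaling thresholds, and the drift may be unbounded. Under a weak H\"ormander condition we prove global two-sided estimates of the transition density for all $\alpha\in(0,2)$ and all $d,n$. The bounds are given by the probability that finitely many jumps steer the flow of the drift to the target. For kinetic systems, scalar chains and chains with almost linear coupling, we show that in short time the density is comparable to the term with exactly $n$ jumps. For kinetic systems this term is explicit: it depends on how close the forward trajectory of the starting point comes to the backward trajectory of the end point. We also show that the logarithmic gradient estimate known for $n=1$ is false in this generality.
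\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha\in(0,2)$ and $d,n\in\N$. Let $L$ be the symmetric $\alpha$-stable process in $\R^d$ with L\'evy measure $\nu(\dif z)=|z|^{-d-\alpha}\dif z$. We study the following SDE for $X=(X^1,\dots,X^n)\in(\R^d)^n$:
\begin{equation}\label{SDE}
\begin{aligned}
\dif X^1_t&=b_1(t,X^1_t,\dots,X^n_t)\dif t+a(t,X_{t-})\dif L_t,\\
\dif X^i_t&=b_i(t,X^{i-1}_t,\dots,X^n_t)\dif t,\qquad 2\le i\le n.
\end{aligned}
\end{equation}
For $n=1$ the equation is non-degenerate. For $n=2$ it is a \emph{kinetic} system with velocity $X^1$ and position $X^2$. The coefficients are Borel measurable and satisfy the following conditions, for some $\kappa_0\ge1$ and $\gamma\in(0,1]$.

\begin{itemize}
\item[{\bf (H$_a$)}] $\kappa_0^{-1}\mI\le aa^*\le\kappa_0\mI$ and $|a(t,x)-a(t,y)|\le\kappa_0|x-y|^\gamma$.
\item[{\bf (H$_b$)}] $|b(t,0)|\le\kappa_0$. If $i\le j$ and $x,y$ differ only in the $j$-th block, then
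$$
|b_i(t,x)-b_i(t,y)|\le\kappa_0\big(|x-y|^{\beta_{ij}}\vee|x-y|\big),
$$
where $\beta_{ij}\in(0,1]$ and $\beta_{ij}>\frac{1+\alpha(i-2)}{1+\alpha(j-1)}$.
\item[{\bf (H$_c$)}] For $i\ge2$, the coupling matrix $\nabla_{x_{i-1}}b_i$ exists, is $\gamma$-H\"older in $x_{i-1}$ with constant $\kappa_0$, and takes its values in a compact convex set $\cE_i$ of invertible matrices.
\end{itemize}
Condition {\bf (H$_c$)} is the weak H\"ormander condition of Delarue and Menozzi \cite{DM}. The thresholds in {\bf (H$_b$)} are those dictated by scaling; see \cite{TTW,MM} for examples of non-uniqueness below them. Writing $Bz:=(z,0,\dots,0)$ and $\delta^{(2)}_f(x;e):=f(x+e)+f(x-e)-2f(x)$, the generator is
$$
\sL_tf(x)=\frac12\int_{\R^d}\delta^{(2)}_f(x;Bz)\kappa(t,x,z)\nu(\dif z)+b(t,x)\cdot\nabla f(x).
$$
Here $\kappa=|\det a|^{-1}(|z|/|a^{-1}z|)^{d+\alpha}$ is even in $z$, and for some $\kappa_1\ge1$,
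\begin{equation}\label{KA}
\kappa_1^{-1}\le\kappa\le\kappa_1,\qquad|\kappa(t,x,z)-\kappa(t,y,z)|\le\kappa_1|x-y|^\gamma .
\end{equation}

\smallskip

Let us recall what is known about the transition density $p(s,x,t,y)$. For $n=1$, following Kolokoltsov \cite{Ko}, Chen and Zhang \cite{CZ}, Knopova and Kulik \cite{KK} and Kulik \cite{Ku}, Menozzi and Zhang \cite{MZ} treated unbounded drifts and all $\alpha\in(0,2)$. For $\gamma>1-\alpha$ and $\tau=t-s$ they proved
\begin{equation}\label{MZ}
p(s,x,t,y)\asymp\tau^{-d/\alpha}\Big(1+\frac{|\theta_{s,t}(x)-y|}{\tau^{1/\alpha}}\Big)^{-d-\alpha},\qquad
|\nabla_x\log p|\lesssim\tau^{-1/\alpha},
\end{equation}
where $\theta$ is a regularized flow of $b$. For chains driven by a Brownian motion, two-sided Gaussian bounds around the flow are due to \cite{DM}; see \cite{CMPZ} for kinetic systems with less regular coefficients.

Much less is known for chains driven by a stable process. Huang and Menozzi \cite{HM} obtained upper bounds for linear drifts, under restrictions on $d$ and $n$. Marino and Menozzi \cite{MM} proved weak well-posedness and Krylov estimates for $\alpha>1$ and H\"older perturbations of a linear drift. Sharp two-sided bounds for the model operator $\Delta_{x_1}^{\alpha/2}+x_1\cdot\nabla_{x_2}$ were found by Hou and Zhang \cite{HZ}, who left variable coefficients for future work, and by Grube \cite{Gr} for $d=1$. For kinetic equations with free transport and a measurable jump kernel in divergence form, Loher \cite{Lo} gave non-matching upper and lower bounds, and Auscher and Niebel \cite{AN} recently proved the sharp upper bound. To our knowledge, matching bounds for \eqref{SDE} with $n\ge2$ have not been obtained for a nonlinear drift or for a state-dependent $a$.

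\smallskip

The difficulty is geometric. For $n\ge2$ the points that can be reached with few jumps form thin sets, and the density is much larger near these sets than elsewhere. A nonlinear drift bends these sets. Freezing the coefficients moves them, so the frozen density is not a pointwise approximation of $p$ in the tails. Moreover, the proof of \eqref{MZ} uses that the gradient of the stable density decays faster than the density itself. The kinetic bounds of \cite{HZ} show no such gain.

We therefore use the parametrix method only for the small jumps, and keep the nonlinear flow intact between the large ones. The proof has three steps.

First, we freeze the coefficients along the trajectory of the \emph{starting} point and transport the noise by the exact differential of the regularized flow. The error coming from the drift is then bounded in space, so no moment of the noise is needed. We estimate the parametrix series in integral norms, with a time-dependent truncation of the jumps. These last two devices come from Knopova, Kulik and Schilling \cite{KKS}. Regularized flows were used in \cite{Ku,MZ}, and linearization along the flow in \cite{DM}.

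Second, we add the large jumps by Meyer's construction \cite{Me}. This gives a series over the number of jumps. Such a splitting is also used in \cite{Wa,HZ,AN}.

Third, we show that one jump out of any $n+1$ can be removed at bounded cost. This is a nonlinear analogue, for measures, of Carath\'eodory's theorem on convex hulls. Its proof uses classical tools from the theory of Chebyshev systems \cite{Co,Ka}.

\smallskip

To state the result, we introduce the scales of the chain. For $h>0$, put
$$
\mT_hx:=\big(h^{\frac1\alpha}x_1,h^{\frac1\alpha+1}x_2,\dots,h^{\frac1\alpha+n-1}x_n\big),\quad
|x|_h:=|\mT_h^{-1}x|,\quad D:=\tfrac{nd}\alpha+\tfrac{n(n-1)d}2,
$$
so that $\det\mT_h=h^D$. Fix a smooth even probability density $\rho$ supported in the unit ball of $\R^{nd}$. We write $f^{(h)}$ for the convolution in $x$ of $f$ with $h^{-D}\rho(\mT_h^{-1}\cdot)$. Let $\theta^{(h)}_{u,v}$ be the flow of the Lipschitz field $b^{(h)}$ from time $u$ to time $v$, forward or backward.

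Given $s<t$, we always put $\tau:=t-s$ and $\theta:=\theta^{(\tau)}$. A \emph{configuration} is a finite family $\omega=(r_j,z_j)_{j\le k}$ in $(0,1)\times\R^d$. Let $\theta^\omega_{s,t}(x)$ be the end point of the path that starts from $x$, follows $b^{(\tau)}$, and jumps by $\tau^{1/\alpha}Bz_j$ at the times $s+\tau r_j$. Set
$$
\fd_\omega:=|\theta^\omega_{s,t}(x)-y|_\tau,\qquad\fd:=|\theta_{s,t}(x)-y|_\tau .
$$
Write $\<z\>:=1+|z|$, and let $\pi$ be the probability measure on $\R^d$ with density $\varrho(z)=c\<z\>^{-d-\alpha}$. Take all $r_j,z_j$ independent, with $r_j$ uniform on $(0,1)$ and $z_j$ of law $\pi$, and define
\begin{equation}\label{HK}
H_k(s,x,t,y):=\mP(\fd_\omega\le1),\qquad\omega=(r_j,z_j)_{j\le k},\quad k\ge0 .
\end{equation}
Thus $H_k$ is the probability that $k$ random jumps steer the flow to the unit box around $y$. It does not involve $a$.

Let $\Theta:=(\alpha,d,n,\kappa_0,\gamma,(\beta_{ij}),(\cE_i))$ and $\mD_T:=\{(s,x,t,y):0\le s<t\le T,\ x,y\in\R^{nd}\}$. Unless we say otherwise, the constants in $\lesssim$ and $\asymp$ depend only on $T$ and $\Theta$. For part of the result we need the following condition.

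\begin{itemize}
\item[{\bf (H$_\sharp$)}] Either $n\le2$; or $d=1$; or each $\cE_i$ lies in the $\eps_*$-neighbourhood of an invertible matrix $\bar A_i$, where $\eps_*=\eps_*(d,n,(\bar A_i))>0$ is fixed in the proof of Lemma \ref{VAN}.
\end{itemize}
The last case covers all drifts with $b_i=\bar A_ix_{i-1}+F_i(t,x_i,\dots,x_n)$ for $i\ge2$, with no smallness condition on $F_i$ or $b_1$.

\begin{theorem}\label{Main}
Assume {\bf (H$_a$)}, {\bf (H$_b$)} and {\bf (H$_c$)}. Then \eqref{SDE} has a unique weak solution from every starting point, and this solution has a transition density $p(s,x,t,y)$ that is continuous in $(x,y)$. There is $T_0=T_0(\Theta)>0$ such that the following holds on $\mD_T$ for every $T>0$.
\begin{enumerate}[(i)]
\item {\bf (General chains)} For some $C=C(T,\Theta)\ge1$,
\begin{equation}\label{TW}
\sum_{k=0}^\infty\frac{C^{-k-1}}{k!}H_k(s,x,t,y)\le\tau^Dp(s,x,t,y)\le\sum_{k=0}^\infty\frac{C^{k+1}}{k!}H_k(s,x,t,y).
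\end{equation}
\item {\bf (Finitely many jumps)} Under {\bf (H$_\sharp$)} there is $k_*=k_*(T,\Theta)$ such that
\begin{equation}\label{TW2}
p(s,x,t,y)\asymp\tau^{-D}H_{k_*}(s,x,t,y).
\end{equation}
If $T\le T_0$, one can take $k_*=n$.
\item {\bf (Kinetic systems)} If $n=2$ and $T\le T_0$, then
\begin{equation}\label{TW3}
p(s,x,t,y)\asymp\tau^{-\frac{2d}\alpha-d}\,(1+\fd)^{-d-\alpha-1}\,(1+\fm)^{1-d-\alpha},
\end{equation}
where $\fm:=\tau^{-1-1/\alpha}\min_{s\le r\le t}\big|\big(\theta_{s,r}(x)-\theta_{t,r}(y)\big)_2\big|$.
\end{enumerate}
\end{theorem}

The theorem gives the following bounds in terms of $\fd$ alone.

\begin{corollary}\label{Cor}
Assume {\bf (H$_a$)}, {\bf (H$_b$)} and {\bf (H$_c$)}. On $\mD_T$ we have $\tau^Dp\asymp\<\fd\>^{-d-\alpha}$ if $n=1$, and $\tau^Dp\lesssim\<\fd\>^{-d-\alpha-1}$ if $n\ge2$. If {\bf (H$_\sharp$)} holds and $T\le T_0$, then $\tau^Dp\gtrsim\<\fd\>^{-n(d+\alpha)}$.
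\end{corollary}

Thus we recover the density estimate in \eqref{MZ}, for every $\gamma>0$. The gradient estimate in \eqref{MZ} has an analogue for the kinetic model operator \cite{HZ}. It does not extend to H\"older coefficients.

\begin{proposition}\label{Grad}
Let $d=1$, $n=2$ and $b(x)=(0,x_1)$, and let $a=a(x)>0$ satisfy {\bf (H$_a$)}. For all $t>0$ and $x,x'\in\R^2$,
$$
\sup_y\frac{p(0,x,t,y)}{p(0,x',t,y)}\ge\Big(\frac{a(x)}{a(x')}\Big)^\alpha .
$$
Hence $\log p(0,x,t,y)$ can be Lipschitz in $x_1$, uniformly in $(x_2,y)$, only if $a$ is Lipschitz in $x_1$.
\end{proposition}

\begin{remark}
For $a=\mI$ and $b=(0,x_1)$, \eqref{TW3} is the estimate of \cite{HZ}. In contrast with \eqref{MZ}, the general case is not obtained by shifting this model kernel along the flow. Take $d=1$, $b=(-x_1,x_1)$, $x=0$ and $y=R(1,c)$, with $\tau\le T_0$ and $\tau<c<\e^\tau-1$ fixed. Then $\fm=0$, so $p$ is of order $R^{-2-\alpha}$ as $R\to\infty$. The model kernel at the same point is of order $R^{-2-2\alpha}$.
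\end{remark}

\begin{remark}
Without {\bf (H$_\sharp$)}, we do not know whether the two sides of \eqref{TW} are comparable. Their ratio is, however, $\fd^{o(1)}$ as $\fd\to\infty$, so \eqref{TW} determines all polynomial rates of decay. Indeed, the left side is at least $c\<\fd\>^{-N}$ by Lemma \ref{STEER}. Since $H_k\le1$, only the terms with $k\lesssim\log\fd/\log\log\fd$ matter on the right.
\end{remark}

The paper is organized as follows. Section \ref{S2} collects the estimates on flows, controls, convolutions and the frozen density. Section \ref{S3} treats the operator with small jumps and proves well-posedness. In Section \ref{S4} we prove \eqref{TW}. Section \ref{S5} shows how to remove a jump. The remaining assertions are proved in Section \ref{S6}.

\section{Preliminaries}\label{S2}

In Sections \ref{S2}--\ref{S5}, $\kappa$ may be any Borel function that is even in $z$ and satisfies \eqref{KA}. The constants depend on it only through $\kappa_1$ and $\gamma$.

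\subsection{Scaling and ODE flow}

The \emph{zoom} of $[u,u+h]$ is the change of variables $(r,x)\mapsto(u+hr,\mT_hx)$. It replaces $b$ and $\kappa$ by
$$
\hat b(r,x):=h\mT_h^{-1}b(u+hr,\mT_hx),\qquad\hat\kappa(r,x,z):=\kappa(u+hr,\mT_hx,h^{1/\alpha}z).
$$
It preserves the sets $\cE_i$, the quantities $H_k$, and the hypotheses up to the values of $\kappa_0,\kappa_1$. By zooming $[0,T]$ if $T>1$, \emph{we may and do assume $T\le1$}.

Let
$$
\eps_0:=\frac\gamma\alpha\wedge\min_{i\le j}\frac{\beta_{ij}(1+\alpha(j-1))-1-\alpha(i-2)}\alpha>0,\qquad\delta:=h^{\eps_0},\quad h\le1.
$$
Let $\hat A$ be the block matrix whose only nonzero blocks are $\hat A_{i,i-1}=\nabla_{x_{i-1}}\hat b_i$. In $\hat b_i$ we first vary $x_{i-1}$ and then the other blocks. This gives, for $|e|\le1$,
\begin{equation}\label{TAY}
|\hat b(r,x+e)-\hat b(r,x)-\hat A(r,x)e|+|\hat\kappa(r,x+e,z)-\hat\kappa(r,x,z)|\lesssim\delta .
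\end{equation}
The zoom turns $b^{(h)},\kappa^{(h)}$ into $\tilde b:=\hat b^{(1)}$ and $\tilde\kappa:=\hat\kappa^{(1)}$. For a quantity built from $\hat b^{(h')}$ and $\hat\kappa^{(h')}$, we write $\p$ for its derivative in $h'$ at $h'=1$. For a block matrix $A$, let $A^+$ be its upper triangular part, including the diagonal blocks.

\begin{lemma}\label{MOL}
For every $j\ge0$, with constants that also depend on $j$,
$$
|\hat b-\tilde b|+|(\nabla\tilde b)^+|+|\nabla^{j+2}\tilde b|+|\nabla^j\p\tilde b|
+|\hat\kappa-\tilde\kappa|+|\nabla_x^{j+1}\tilde\kappa|+|\p\tilde\kappa|\lesssim\delta .
$$
Moreover, for some $K=K(\Theta)$, the matrix $\nabla\tilde b$ belongs to the compact convex set
$$
\cA:=\big\{A:\ A_{ij}=0\text{ for }j<i-1,\ \ A_{i,i-1}\in\cE_i,\ \ |A^+|\le K\big\}.
$$
\end{lemma}

\begin{proof}
If $\varphi$ is supported in the unit ball, \eqref{TAY} gives
$$
\hat b*\varphi=\hat b\int\varphi-\hat A\int e\,\varphi(e)\dif e+O(\delta\|\varphi\|_1),\qquad
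\hat\kappa*\varphi=\hat\kappa\int\varphi+O(\delta\|\varphi\|_1).
$$
We apply this to $\rho$, to the kernel of $\p$, which is even and has integral zero, and to their derivatives. Finally, $\nabla_{x_{i-1}}\tilde b_i\in\cE_i$ by convexity.
\end{proof}

For a measurable $A:[0,1]\to\cA$, let $\cR(r',r)$ be the resolvent of $\dot\xi=A\xi$ from time $r$ to time $r'$. It is uniformly bounded and Lipschitz on $[0,1]^2$.

Zoom $[s,t]$, and consider two paths that follow $\tilde b$ and jump at the times $r_j$ by $Bz_j$ and $Bz_j'$ respectively. Between the jumps, their difference solves $\dot\xi=A\xi$, where $A(r)$ is the average of $\nabla\tilde b(r,\cdot)$ over the segment joining them. Therefore
\begin{equation}\label{LIN}
\xi(1)=\cR(1,0)\xi(0)+\sum_j\cR(1,r_j)B(z_j-z_j'),\qquad A(r)\in\cA,\quad|A^+(r)|\lesssim\tau^{\eps_0}.
\end{equation}
The differential of the end point with respect to the starting point and the jumps has the same form.

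For $s\le u\le v\le t$, let $\theta^\omega_{u,v}$ be the flow of $b^{(\tau)}$ with those jumps of $\omega$ that occur in $(u,v]$.

\begin{lemma}\label{FLOW}
Let $s\le u<v\le t$ and $h=v-u$. Uniformly in $\omega$,
$$
|\theta^\omega_{u,v}(x)-\theta^\omega_{u,v}(x')|_\tau\asymp|x-x'|_\tau,\qquad
|\theta^{(h)}_{u,v}(x)-\theta^{(\tau)}_{u,v}(x)|_\tau\lesssim1 .
$$
\end{lemma}

\begin{proof}
The first estimate follows from the linear equation for the difference. By Lemma \ref{MOL}, $|b^{(h)}-b|_\tau\le|b^{(h)}-b|_h\lesssim h^{-1}$ and $|b^{(\tau)}-b|_\tau\lesssim\tau^{-1}$. Since $b^{(\tau)}$ is $C\tau^{-1}$-Lipschitz for $|\cdot|_\tau$, Gronwall's inequality gives the second estimate.
\end{proof}

\subsection{Control estimates}

The first inequality below is the non-degeneracy of the Gram matrix used in \cite{DM}. We include the short proof.

\begin{lemma}\label{GRAM}
There is $m=m(\Theta)\ge n$ such that, for all measurable $A:[0,1]\to\cA$, all $\xi\in\R^{nd}$ and all $r_j\in I_j:=(\frac{j-1}{2m},\frac j{2m})$,
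$$
\int_0^{1/2}|B^*\cR(1,r)^*\xi|^2\dif r\gtrsim|\xi|^2,\qquad\sum_{j=1}^m|B^*\cR(1,r_j)^*\xi|^2\gtrsim|\xi|^2 .
$$
\end{lemma}

\begin{proof}
Since $\cA$ is compact and convex, the set of such functions $A$ is weakly-$*$ compact. Weak-$*$ convergence implies uniform convergence of the resolvents. Hence, if the first inequality failed, there would be $A$ and $\xi\ne0$ such that $\zeta(r):=\cR(1,r)^*\xi$ satisfies $\zeta_1=0$ on $[0,\frac12]$. But
$$
\dot\zeta_j=-A_{j+1,j}^*\zeta_{j+1}-\sum_{i\le j}A_{ij}^*\zeta_i,\qquad j<n,
$$
and $A_{j+1,j}$ is invertible. By induction $\zeta=0$ on $[0,\frac12]$, a contradiction. As $\zeta$ is $C|\xi|$-Lipschitz, the second inequality follows by Riemann sums when $m$ is large.
\end{proof}

From now on we fix $N:=m(d+\alpha)>nd$. With $\omega$ as in \eqref{HK}, we set
$$
M_k(s,x,t,y):=\mE\<\fd_\omega\>^{-N}.
$$

\begin{lemma}\label{STEER}
For every configuration $\omega$ and all $r_j\in I_j$, $j\le m$, there are $z_j^*$ with $|z_j^*|\lesssim\fd_\omega$ such that $\fd_{\omega\cup(r_j,z^*_j)_{j\le m}}=0$. Consequently, uniformly in $k\ge0$,
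\begin{equation}\label{MH}
H_k\lesssim M_k\lesssim H_{k+m}.
\end{equation}
\end{lemma}

\begin{proof}
Zoom $[s,t]$, and let $F(z)$ be the end point as a function of the $m$ new jumps. The map $F$ is smooth. By \eqref{LIN} and Lemma \ref{GRAM}, $|\nabla F|\lesssim1$ and $\nabla F\nabla F^*\ge c\mI$. Solve
$$
\dot z=\big[\nabla F^*(\nabla F\nabla F^*)^{-1}\big](z)\,(y-F(0)),\qquad z(0)=0,
$$
on $[0,1]$. Then $z^*:=z(1)$ satisfies $F(z^*)=y$ and $|z^*|\lesssim|y-F(0)|=\fd_\omega$.

We have $|F-y|\le1$ on a ball of fixed radius around $z^*$. This ball has $\pi^{\otimes m}$-measure at least $c\<\fd_\omega\>^{-N}$. Integrating over $r_j\in I_j$ and over $\omega$ gives the second inequality in \eqref{MH}. The first is obvious.
\end{proof}

\subsection{Convolution inequalities}

We fix $s<t$. The constants below do not depend on $s,t$. We identify a kernel $K(x,y)$ with its integral operator, so $KK'$ denotes composition. For $s\le u<v\le t$, put $W(x,y):=(1+|\theta^\omega_{u,v}(x)-y|_\tau)^N$ and
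$$
\|K\|^\omega_{u,v}:=\sup_x\int|K|W\dif y+\sup_y\int|K|W\dif x+(v-u)^D\sup_{x,y}|K|W .
$$
We omit $\omega$ when it is empty.

Let $S_zf(x):=f(x+\tau^{1/\alpha}Bz)$. For a configuration with $r_1<\dots<r_k$, put $t_j:=s+\tau r_j$, $t_0:=s$ and $t_{k+1}:=t$. For a family of kernels $K_{u,v}$, we define
$$
K_\omega:=K_{t_0,t_1}S_{z_1}K_{t_1,t_2}\cdots S_{z_k}K_{t_k,t_{k+1}}.
$$

\begin{lemma}\label{CONV}
\begin{enumerate}[(i)]
\item Uniformly in $\omega$ and $u<r<v$, we have $\|KK'\|^\omega_{u,v}\lesssim\|K\|^\omega_{u,r}\|K'\|^\omega_{r,v}$. If $K,K'$ are continuous and have finite norms, then $KK'$ is continuous.
\item If $\|K_{u,v}\|_{u,v}\lesssim1$ for all $u<v$, then $\|K_\omega\|^\omega_{s,t}\le C^{k+1}$. The same holds for the product stopped at any time before $t$.
\item Suppose that for all $u<v$, with $h=v-u$,
\begin{equation}\label{PL}
K_{u,v}(x,y)\gtrsim h^{-D}\big(1+|\theta^{(h)}_{u,v}(x)-y|_h\big)^{-N}.
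\end{equation}
Then $K_\omega(x,y)\ge C^{-k-1}\tau^{-D}\<\fd_\omega\>^{-N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{FLOW}, the weight for $[u,v]$ at $(x,y)$ is at most a constant times the product of the weights for $[u,r]$ at $(x,x')$ and for $[r,v]$ at $(x',y)$. This handles the two integrals. For the supremum, use the pointwise bound on the longer interval and the appropriate integral bound on the shorter one. Continuity follows by dominated convergence, since $N>nd$.

(ii) We have $\|K_{t_j,t_{j+1}}S_{z_{j+1}}\|^\omega_{t_j,t_{j+1}}=\|K_{t_j,t_{j+1}}\|_{t_j,t_{j+1}}$, so (i) applies.

(iii) The longest interval $[u,v]=[t_j,t_{j+1}]$ has length at least $\tau/(k+1)$. On it, \eqref{PL} and Lemma \ref{FLOW} give
$$
K_{u,v}(x,y)\gtrsim(k+1)^{-N(n+1/\alpha)}\tau^{-D}\big(1+|\theta_{u,v}(x)-y|_\tau\big)^{-N}.
$$
On any other interval, restrict the kernel to $\{|\theta^{(h)}_{u,v}(x)-y|_h\le1\}$. The restricted kernel has integral at least $c$ in each variable, and $|\theta_{u,v}(x)-y|_\tau\lesssim1$ on its support. Multiply by these kernels and the shifts one at a time, on the left and on the right. By Lemma \ref{FLOW}, each multiplication extends the lower bound to the larger time interval, with the flow $\theta^\omega$, and costs a fixed factor.
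\end{proof}

\subsection{Density estimate}\label{SDEN}

Let $\eps_1\in(0,1/\alpha)$ be a small number, to be fixed in Lemma \ref{ERR}. For $s\le u<v\le t$ and $h>0$, write $x_r:=\theta^{(h)}_{u,r}(x)$. Let $\Pi^h_{u,v}(x,\cdot)$ be the law with characteristic function
\begin{equation}\label{FOU}
\exp\Big(\mathrm i\xi\cdot x_v-\int_u^v\!\!\int_{Z_r}\big(1-\cos(\xi\cdot\nabla\theta^{(h)}_{r,v}(x_r)Bz)\big)\kappa^{(h)}(r,x_r,z)\nu(\dif z)\dif r\Big),
\end{equation}
where $Z_r:=\{|z|\le\tau^{1/\alpha}\wedge(v-r)^{1/\alpha-\eps_1}\}$. Our parametrix is $\Pi_{u,v}:=\Pi^{v-u}_{u,v}$.

Let now $h=v-u$ and zoom $[u,v]$. Denote the flow of $\tilde b$ by $\vartheta_{r,r'}$, and put
$$
\vartheta:=\vartheta_{0,1},\qquad\Gamma_r(x):=\nabla\vartheta_{r,1}(\vartheta_{0,r}(x))B,\qquad\ell:=h^{-\eps_1},\qquad\lambda:=(\tau/h)^{1/\alpha}.
$$
Note that $\ell,\lambda\ge1$. The parametrix becomes $g(x,y-\vartheta(x))\dif y$, where $g(x,\cdot)$ has Fourier transform $\e^{-\Psi(x,\cdot)}$ and
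$$
\Psi(x,\xi):=\int_0^1\!\!\int_{|z|\le\lambda\wedge\ell(1-r)^{1/\alpha-\eps_1}}\big(1-\cos(\xi\cdot\Gamma_r(x)z)\big)\tilde\kappa(r,\vartheta_{0,r}(x),z)\nu(\dif z)\dif r .
$$
Differentiating the ODE and using Lemma \ref{MOL}, we see that $\nabla\vartheta_{0,r}$ and its inverse are bounded, and that
\begin{equation}\label{SLOW}
|\nabla^{j+2}\vartheta_{0,r}|+|\nabla^j\p\vartheta_{0,r}|+|\nabla^{j+1}\Gamma_r|+|\p\Gamma_r|\lesssim\delta,\qquad j=0,1 .
\end{equation}

\begin{lemma}\label{DEN}
\begin{enumerate}[(i)]
\item For each $M$ there is $C_M$, independent of $\eps_1$, such that for $0\le j\le3$,
$$
|\nabla_w^jg(x,w)|+\delta^{-1}\big(|\nabla_w^j\nabla_xg|+|\nabla_x^2g|+|\p g|\big)(x,w)\le C_M\ell^{C_M}\<w\>^{-M}.
$$
\item $\sup_wg(x,w)\<w/\lambda\>^N+\int g(x,w)\<w/\lambda\>^N\dif w\lesssim1$.
\item For each $R$ there is $c_R>0$ such that $g(x,w)\ge c_R$ for $|w|\le R$.
\end{enumerate}
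\end{lemma}

\begin{proof}
(i) We have $\Gamma_r=\cR(1,r)B$ for some $\cA$-valued function. By Lemma \ref{GRAM}, $|\Gamma_r^*\xi|\ge c|\xi|$ on a subset of $[0,\frac12]$ of measure at least $c$. For $r\le\frac12$, the integral defining $\Psi$ includes all $|z|\le z_0:=2^{-1/\alpha}$. Hence
\begin{equation}\label{PSI}
|\xi|^2\wedge|\xi|^\alpha\lesssim\Psi(x,\xi)\lesssim|\xi|^\alpha .
\end{equation}
Every $\xi$-derivative of the integrand of $\Psi$ is bounded by $C|z|^2(\<z\>\<\xi\>)^C$, where $C$ depends on the order. By \eqref{SLOW} and Lemma \ref{MOL}, the same bound holds with an extra factor $\delta$ if we also apply $\nabla_x$, $\nabla_x^2$ or $\p$. The corresponding derivatives of $\Psi$ are thus bounded by $C(\ell\<\xi\>)^C$ and $C\delta(\ell\<\xi\>)^C$. Fourier inversion and \eqref{PSI} give (i).

(ii) Split the jumps at $|z|=1$. The smaller ones give a density bounded by $C_M\<w\>^{-M}$, by the proof of (i) with $\ell=1$. The larger ones give an independent variable bounded by $C\lambda$ times a Poisson variable of bounded mean. Now use $\<(w+w')/\lambda\>\le\<w\>\<w'/\lambda\>$.

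(iii) Remove the part $(2\kappa_1)^{-1}\1_{\{r\le1/2,\,|z|\le z_0\}}\dif z\dif r$ from the jump intensity. This is at most half of it. What remains has an exponent $\Psi'\in[\Psi/2,\Psi]$. By \eqref{PSI}, its density $g'$ satisfies $g'(0)\gtrsim1$ and $|\nabla g'|\lesssim1$. So $g'\ge c$ on a ball of fixed radius $c'$ around $0$.

The removed part is $\sum\Gamma_{r_i}z_i$, summed over the points of a Poisson process. Let $|w|\le R$. By Lemma \ref{GRAM}, there is an integer $l=l(R)$ such that, for any $r_j\in I_j$, we can write $w/l=\sum_{j\le m}\Gamma_{r_j}z_j$ with $|z_j|\le z_0/2$. Use $l$ such groups of $m$ points, and let each $z_j$ vary in a small ball. This shows that the Poisson sum lies within $c'$ of $w$ with probability bounded below in terms of $R$.
\end{proof}

\section{Heat kernel of the operator with small jumps}\label{S3}

We keep $s<t$ fixed. Let $\sL^\flat$ be the operator obtained from $\sL$ by replacing $\kappa$ with $\kappa\1_{|z|\le\tau^{1/\alpha}}$. We identify $\Pi_{u,v}$ with its density, and define
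$$
Q_{u,v}(x,y):=(\p_u+\sL_u^\flat)\Pi_{u,v}(\cdot,y)(x).
$$
The map $u\mapsto\Pi_{u,v}(x,y)$ is locally Lipschitz on $[s,v)$. We use the version of its almost everywhere derivative given by \eqref{DEC} below.

\begin{lemma}\label{ERR}
One can choose $\eps_1>0$ and $\eps>0$ such that, for $s\le u<v\le t$,
$$
\|\Pi_{u,v}\|_{u,v}\lesssim1,\qquad\|Q_{u,v}\|_{u,v}\lesssim(v-u)^{\eps-1}.
$$
Both kernels are continuous in $(x,y)$.
\end{lemma}

\begin{proof}
We use the zoom and the notation of Section \ref{SDEN}. Put $w:=y-\vartheta(x)$, $P(x):=g(x,y-\vartheta(x))$ and $M:=N+nd+2$. The exponents $C$ below do not depend on $\eps_1$. By Lemma \ref{FLOW}, the weight satisfies $W\lesssim\<w/\lambda\>^N\le\<w\>^N$.

{\it (Step 1).} Lemma \ref{DEN}(ii) bounds the supremum and the $\dif y$-integral in the norm of $\Pi_{u,v}$. For the $\dif x$-integral, let $\bar x:=\vartheta^{-1}(y)$. Since $|x-\bar x|\lesssim|w|$, Lemma \ref{DEN}(i) gives
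$$
g(x,w)\le g(\bar x,w)+C\delta\ell^C\<w\>^{1-M}.
$$
The change of variables $x\mapsto w$ is bi-Lipschitz. Hence $\|\Pi_{u,v}\|_{u,v}\lesssim1+\delta\ell^C$.

{\it (Step 2).} For fixed $h$, the operator $\p_u+b^{(h)}\cdot\nabla_x$ annihilates $x_r=\theta^{(h)}_{u,r}(x)$. When applied to \eqref{FOU}, it therefore acts only on the lower limit of the time integral. After the zoom, and with $Z:=\{|z|\le\ell\wedge\lambda\}$, its contribution is
$$
-\frac12\int_Z\big[g(x,w+\Gamma_0z)+g(x,w-\Gamma_0z)-2g(x,w)\big]\tilde\kappa\,\nu(\dif z),
$$
where $\Gamma_0=\nabla\vartheta(x)B$ and the coefficients are evaluated at $(0,x)$. The dependence of $h=v-u$ on $u$ contributes $-\p P$. Set
$$
E(z):=g\big(x+Bz,y-\vartheta(x+Bz)\big)-g(x,w-\Gamma_0z).
$$
In the zoomed variables we obtain
\begin{equation}\label{DEC}
\begin{aligned}
h^{1+D}Q_{u,v}={}&-\p P+(\hat b-\tilde b)\cdot\nabla P+\frac12\int_Z\delta^{(2)}_P(x;Bz)(\hat\kappa-\tilde\kappa)\nu(\dif z)\\
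&+\frac12\int_Z\big(E(z)+E(-z)\big)\tilde\kappa\,\nu(\dif z)\\
&+\int_{\ell<|z|\le\lambda}\big(P(x+Bz)-P(x)\big)\hat\kappa\,\nu(\dif z).
\end{aligned}
\end{equation}
This expression is continuous in $(x,y)$.

{\it (Step 3).} We claim that the first four terms are $O(\delta\ell^C\<w\>^{-M})$. A shift of $w$ by $O(\ell)$ changes $\<w\>^{-M}$ by a factor at most $C\ell^M$. So for the first three terms the claim follows from Lemmas \ref{MOL} and \ref{DEN}(i), from \eqref{SLOW}, and from $\int_Z|z|^2\nu(\dif z)\lesssim\ell^2$.

For the fourth term, $E(0)=0$ gives $|E(z)+E(-z)|\le|z|^2\sup_Z|\nabla^2E|$. The terms of $\nabla^2E(z)$ that contain an $x$-derivative of $g$, or $\nabla^2\vartheta$, have the required size. What is left is
$$
\nabla_w^2g\big(x+Bz,y-\vartheta(x+Bz)\big)\big[\Gamma_0(x+Bz)^{\otimes2}\big]-\nabla_w^2g\big(x,w-\Gamma_0(x)z\big)\big[\Gamma_0(x)^{\otimes2}\big].
$$
By \eqref{SLOW}, $|\Gamma_0(x+Bz)-\Gamma_0(x)|\lesssim\delta\ell$ and $|\vartheta(x+Bz)-\vartheta(x)-\Gamma_0(x)z|\lesssim\delta\ell^2$. The mean value theorem and Lemma \ref{DEN}(i) now prove the claim.

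In the original variables, the last term of \eqref{DEC} involves shifts of $|\cdot|_\tau$-length at most $1$. Such a shift changes the norm of a kernel by a bounded factor. Since $\nu(|z|>\ell)\lesssim\ell^{-\alpha}$, we get
$$
h\|Q_{u,v}\|_{u,v}\lesssim\delta\ell^C+\ell^{-\alpha}\|\Pi_{u,v}\|_{u,v}.
$$
Choose $\eps_1$ with $C\eps_1\le\eps_0/2$, and let $\eps:=(\eps_0/2)\wedge(\alpha\eps_1)$.
\end{proof}

\begin{theorem}\label{SMALL}
The martingale problems for $\sL$ and $\sL^\flat$ on $[s,t]$ are well posed. The operator $\sL^\flat$ has transition densities $p^\flat_{u,v}(x,y)$ that are continuous in $(x,y)$ and satisfy
\begin{equation}\label{FLAT}
\|p^\flat_{u,v}\|_{u,v}\lesssim1 .
\end{equation}
For each $R$ there are $c_R,h_R>0$, independent of $s,t$, such that
\begin{equation}\label{NDL}
p^\flat_{u,v}(x,y)\ge c_Rh^{-D}\quad\text{if }h=v-u\le h_R\text{ and }|\theta^{(h)}_{u,v}(x)-y|_h\le R .
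\end{equation}
\end{theorem}

\begin{proof}
Existence is standard. One mollifies the drift and deletes the jumps below a small size. The resulting laws are tight because $b$ has linear growth. Their limit points solve the martingale problem because the coefficients are continuous in $x$, uniformly in time.

Let $X$ be any solution for $\sL^\flat$ started at time $u$, with marginal laws $\mu_r$. For $f\in C_c(\R^{nd})$, put $\phi(r,x):=\Pi_{r,v}f(x)$. On compact subintervals of $[u,v)$, the functions $\phi,\nabla\phi,\nabla^2\phi$ are bounded and continuous. Moreover, $\phi$ is absolutely continuous in $r$, with a derivative that is locally bounded and continuous in $x$. Hence
$$
\phi(r,X_r)-\int_u^rQ_{r',v}f(X_{r'})\dif r',\qquad u\le r<v,
$$
is a local martingale. It is bounded by Lemma \ref{ERR}. By \eqref{PSI}, the laws $g(x,\cdot)$ form a tight family, so $\phi(r,\cdot)\to f$ locally uniformly as $r\uparrow v$. Since $X$ has no fixed time of discontinuity, we obtain
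\begin{equation}\label{DUH}
\mu_v=\mu_u\Pi_{u,v}+\int_u^v\mu_rQ_{r,v}\dif r .
\end{equation}
The operator $Q_{r,v}$ has norm $O((v-r)^{\eps-1})$ on finite measures. Thus \eqref{DUH} has at most one solution that is bounded in total variation. The same argument applies to $\sL$: one only adds to $Q_{r,v}$ the bounded operator $(\sL_r-\sL_r^\flat)\Pi_{r,v}$. Uniqueness of the marginals for all initial data gives well-posedness and the Markov property \cite[Theorem 4.4.2]{EK}.

For $\mu_u=\delta_x$, the solution of \eqref{DUH} is given by
$$
p^\flat_{u,v}=\Pi_{u,v}+\sum_{k\ge1}\int_{u<u_1<\dots<u_k<v}\Pi_{u,u_1}Q_{u_1,u_2}\cdots Q_{u_k,v}\,\dif u_1\cdots\dif u_k .
$$
By Lemmas \ref{CONV}(i) and \ref{ERR}, the $k$-th term is continuous and has norm at most $C^{k+1}h^{k\eps}/\Gamma(1+k\eps)$. This proves continuity, \eqref{FLAT}, and the bound $|p^\flat_{u,v}-\Pi_{u,v}|\lesssim h^{\eps-D}$. With Lemma \ref{DEN}(iii) we get \eqref{NDL}.
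\end{proof}

Since $[s,t]$ is any interval of length at most one, the martingale problem for $\sL$ is well posed on $\R_+$. Equivalently \cite{Kur}, \eqref{SDE} is weakly well posed. We write $P_{u,v}$ for its transition operators.

\section{Two-sided estimates for general chains}\label{S4}

We recall Meyer's construction (\cite{Me}; see also \cite[Section 4.10]{EK}). Suppose that on $[s,t]$,
$$
\sL_u=\sL_u'+\tau^{-1}(J_u-\Lambda),\qquad J_uf(x)=\int S_zf(x)J(u,x,\dif z),
$$
where $J$ is a nonnegative kernel of constant total mass $\Lambda$, and $\sL'$ has transition operators $P'$. Run the process of $\sL'$, and let it jump according to $J/\Lambda$ at the times of an independent Poisson process of rate $\Lambda/\tau$. The resulting process solves the martingale problem for $\sL$. By uniqueness, with $t_j=s+\tau r_j$,
\begin{equation}\label{MEY}
P_{s,t}=\e^{-\Lambda}\sum_{k\ge0}\int_{0<r_1<\dots<r_k<1}P'_{s,t_1}J_{t_1}P'_{t_1,t_2}\cdots J_{t_k}P'_{t_k,t}\,\dif r .
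\end{equation}

\begin{lemma}\label{UP}
$P_{s,t}$ has a density $p(s,x,t,y)$ that is continuous in $(x,y)$ and satisfies the upper bound in \eqref{TW}.
\end{lemma}

\begin{proof}
Take $\sL'=\sL^\flat$ and $\Lambda:=1+\kappa_1\nu(|z|>1)$. Let $J(u,x,\dif z)$ be the measure $\kappa(u,x,\tau^{1/\alpha}z)\1_{|z|>1}\nu(\dif z)$, completed by an atom at $0$ so that its total mass is $\Lambda$. With respect to $\pi_1:=\delta_0+\1_{|z|>1}\nu$, this kernel has a density that is continuous in $x$ and bounded above and below.

By \eqref{FLAT} and Lemma \ref{CONV}, the series \eqref{MEY} converges uniformly to a continuous kernel $p$, and
\begin{equation}\label{SER}
\sum_kC^{-k-1}U_k\le p\le\sum_kC^{k+1}U_k,\qquad U_k:=\int_{0<r_1<\dots<r_k<1}\int p^\flat_\omega(x,y)\,\pi_1^{\otimes k}(\dif z)\dif r .
\end{equation}
Lemma \ref{CONV}(ii) gives $p^\flat_\omega(x,y)\le C^{k+1}\tau^{-D}\<\fd_\omega\>^{-N}$. By \eqref{LIN}, moving one $z_j$ by at most $1$ changes $\<\fd_\omega\>$ by a bounded factor. So we may replace each copy of $\pi_1$ by $C\pi$. Using \eqref{MH}, we get
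$$
\tau^Dp\le\sum_k\frac{C^{k+1}}{k!}M_k\lesssim\sum_k\frac{C^{k+1}}{k!}H_{k+m}.
$$
It remains to note that $(k+m)!\le2^{k+m}m!\,k!$.
\end{proof}

\begin{lemma}\label{POLY}
We have $p(s,x,t,y)\gtrsim\tau^{-D}\<\fd\>^{-N}$.
\end{lemma}

\begin{proof}
We keep only the term $U_m$ in \eqref{SER}. For $r_j\in I_j$, take $z^*$ from Lemma \ref{STEER} applied to the empty configuration. The set $\{|z_j-z_j^*|\le3,\ j\le m\}$ has $\pi_1^{\otimes m}$-measure at least $c\<\fd\>^{-N}$, and $\fd_\omega\lesssim1$ on it.

For such an $\omega$, all jumps occur before $u:=(s+t)/2$. The product $p^\flat_\omega$ stopped at time $u$ is a Markov kernel, and its norm is bounded by Lemma \ref{CONV}(ii). So it gives mass at least $\frac12$ to the set $\{x':|\theta^\omega_{s,u}(x)-x'|_\tau\le C\}$. By Lemma \ref{FLOW}, the points of this set satisfy $|\theta^{(\tau/2)}_{u,t}(x')-y|_{\tau/2}\le R$ for a fixed $R$. If $\tau\le h_R$, then \eqref{NDL} and the Chapman--Kolmogorov equation give $p^\flat_\omega(x,y)\gtrsim\tau^{-D}$. This proves the lemma for $\tau\le h_R$.

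For larger $\tau$, cut $[s,t]$ into a bounded number of intervals of length at most $h_R$. Then apply Lemma \ref{CONV}(iii) with all $z_j=0$; its proof uses \eqref{PL} only on these intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(i)]
Only the lower bound remains. We apply \eqref{MEY} again, now with $J=\Lambda\pi$ and a small $\Lambda>0$. Then $\sL'$ has the same form as $\sL$, with $\kappa$ replaced by the function $\kappa'$ given by
$$
\kappa'(u,x,\tau^{1/\alpha}z):=\kappa(u,x,\tau^{1/\alpha}z)-\Lambda|z|^{d+\alpha}\varrho(z).
$$
For small $\Lambda$, independent of $\tau$, this function satisfies \eqref{KA} with the constant $2\kappa_1$. By Lemma \ref{POLY}, the heat kernel of $\sL'$ satisfies \eqref{PL} on every subinterval. Lemma \ref{CONV}(iii) and \eqref{MEY} yield
$$
\tau^Dp\ge\sum_k\frac{C^{-k-1}}{k!}M_k
$$
for almost every $y$, and hence for every $y$ by continuity. We conclude with \eqref{MH}.
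\end{proof}

\section{Reduction of the number of jumps}\label{S5}

In this section we assume {\bf (H$_\sharp$)}. The point of the next lemma is that its constants do not deteriorate when the jump times cluster.

\begin{lemma}\label{VAN}
There is $\eta>0$ with the following property. For any $0\le r_0<\dots<r_n\le1$ there are $c_0,\dots,c_n>0$, depending only on these times, such that for every measurable $A:[0,1]\to\cA$ with $\int_{r_0}^{r_n}|A^+|\le\eta$, the matrices $\Gamma_j:=\cR(1,r_j)B$ satisfy
\begin{gather}
|\det(\Gamma_i)_{i\ne j}|\asymp v_j:=\prod_{i<k,\ i,k\ne j}(r_k-r_i)^d,\label{V1}\\
\sum_{j=0}^n\Gamma_jw_j=0\quad\Longrightarrow\quad\frac{|w_i|}{c_i}\asymp\frac{|w_j|}{c_j}\ \text{ for all }i,j.\label{V2}
\end{gather}
The implied constants depend neither on $A$ nor on the times.
\end{lemma}

\begin{proof}
{\it (Step 1: removal of $A^+$).} We use a matrix version of P\'olya's factorization, cf.\ \cite{Co}. For a block upper triangular $U$ close to $\mI$, let $\tilde A(r,U)$ be the matrix whose only nonzero blocks are
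$$
\tilde A_{i,i-1}:=U_{ii}^{-1}A_{i,i-1}(r)U_{i-1,i-1}.
$$
Then $AU-U\tilde A$ is block upper triangular, is Lipschitz in $U$, and equals $A^+$ at $U=\mI$. For small $\eta$, Gronwall's inequality shows that
$$
\dot U=AU-U\tilde A(r,U),\qquad U(r_0)=\mI,
$$
has a block upper triangular solution on $[r_0,r_n]$ with $|U-\mI|\lesssim\eta$. If $\tilde\cR$ is the resolvent of $\tilde A(r,U(r))$, then
$$
\Gamma_j=\cR(1,r_n)U(r_n)\cdot\tilde\cR(r_n,r_j)B\cdot U_{11}(r_j)^{-1}.
$$
The outer factors and their inverses are bounded, so they do not affect \eqref{V1} or \eqref{V2}.

We may therefore assume that $\Gamma_j=\cR(r_n,r_j)B$ and that the only nonzero blocks of $A$ are $A_i:=A_{i,i-1}$. These lie in the closed $C\eta$-neighbourhood $\cE_i'$ of $\cE_i$. For small $\eta$, this is again a compact convex set of invertible matrices. Let $Y_k(r)$ be the $k$-th block column of $\cR(r_n,r)$. Its first $k-1$ blocks vanish, its $k$-th block is $\mI$, and
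\begin{equation}\label{YK}
\Gamma_j=Y_1(r_j),\qquad\dot Y_k=-Y_{k+1}A_{k+1}\quad(k<n),\qquad\dot Y_n=0 .
\end{equation}

{\it (Step 2: $n\le2$).} For $n=1$ we have $\Gamma_j=\mI$ and take $c_j=1$. For $n=2$, the first block of $\Gamma_i-\Gamma_k$ is $0$. By convexity, the second block is $(r_k-r_i)E_{ik}$ with $E_{ik}\in\cE_2'$. This gives \eqref{V1}. Let $\{i,j,k\}=\{0,1,2\}$. The relation in \eqref{V2} implies $w_0+w_1+w_2=0$, and hence
$$
(r_k-r_i)E_{ik}w_i+(r_k-r_j)E_{jk}w_j=0 .
$$
So \eqref{V2} holds with $c_j=v_j^{1/d}$.

{\it (Step 3: $d=1$).} This is the classical argument for Chebyshev systems \cite{Ka}. For $s_1<\dots<s_l$ with $l=n-k+1$, let $\Delta_k(s)$ be the determinant formed by the rows $k,\dots,n$ of $(Y_k(s_1),\dots,Y_k(s_l))$. Its first row consists of ones. Subtracting consecutive columns and using \eqref{YK}, we get
$$
\Delta_k(s)=(-1)^{l-1}\int_{s_1}^{s_2}\!\!\cdots\int_{s_{l-1}}^{s_l}\Delta_{k+1}(u)\prod_{i=1}^{l-1}A_{k+1}(u_i)\,\dif u,\qquad\Delta_n=1 .
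$$
Each $A_i$ has a constant sign and $|A_i|\asymp1$. By downward induction, $\Delta_k$ has a constant sign, and $|\Delta_k|$ is comparable to its value for $A_i\equiv1$. That value is a constant times the Vandermonde determinant. This proves \eqref{V1}, and Cramer's rule gives \eqref{V2} with $c_j=v_j$.

{\it (Step 4: almost constant coupling).} After conjugation by a constant block diagonal matrix, we may assume $|A_i-\mI|\le\sigma$. Here $\sigma$ is as small as we wish, provided $\eps_*$ and $\eta$ are small. We define matrix-valued divided differences. Put $F^1_j(r):=\1_{r\ge r_j}\mI$. For $1\le k<n$ and $0\le j\le n-k$, put
\begin{gather*}
G^k_j:=\int_{r_j}^{r_{j+k}}A_{k+1}(F^k_j-F^k_{j+1})\dif r,\\
F^{k+1}_j(r):=\Big(\int_{-\infty}^rA_{k+1}(F^k_j-F^k_{j+1})\dif r'\Big)(G^k_j)^{-1}.
\end{gather*}
Thus $F^k_j=0$ to the left of $r_j$ and $F^k_j=\mI$ to the right of $r_{j+k-1}$. In particular, $F^k_j-F^k_{j+1}$ is supported in $[r_j,r_{j+k}]$.

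Suppose first that $A_i\equiv\mI$. Then $F^k_j$ is scalar, and induction on $k$ gives Peano's formula for divided differences,
$$
\int\varphi^{(k-1)}\dif F^k_j=(k-1)!\,[r_j,\dots,r_{j+k-1}]\varphi,
$$
together with $G^k_j=(r_{j+k}-r_j)/k$. Indeed, for $\varphi(r)=r^k$ the formula shows that $\dif F^k_j$ has mean $(r_j+\dots+r_{j+k-1})/k$. The number $G^k_j$ is the difference of two such means. Integration by parts then gives the formula for $k+1$.

In general, both integrals in the recursion run over an interval of length at most $r_{j+k}-r_j$. By induction, $F^k_j$ is therefore bounded, differs by $O(\sigma)$ in the supremum norm from its value for $A_i\equiv\mI$, and
\begin{equation}\label{GK}
G^k_j=\frac{r_{j+k}-r_j}k\big(\mI+O(\sigma)\big),
\end{equation}
with constants depending only on $d$ and $n$. In particular, $G^k_j$ is invertible for small $\sigma$.

Let $V^k_j:=\int Y_k\,\dif F^k_j$. By \eqref{YK} and integration by parts,
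\begin{equation}\label{DD}
V^1_j=\Gamma_j,\qquad V^{k+1}_j=(V^k_j-V^k_{j+1})(G^k_j)^{-1},\qquad V^n_0=V^n_1 .
\end{equation}
The matrix $(V^1_0,V^2_0,\dots,V^n_0)$ is block lower triangular with identity diagonal. Column operations and \eqref{GK} therefore give
$$
|\det(\Gamma_0,\dots,\Gamma_{n-1})|=\prod_{k=1}^{n-1}\prod_{j=0}^{n-1-k}|\det G^k_j|\asymp v_n .
$$
The same construction applies to any $n$ of the times. This proves \eqref{V1}.

Finally, expand $0=V^n_0-V^n_1$ by means of \eqref{DD}. We obtain
$$
\sum_{j=0}^n(-1)^j\Gamma_jK_j=0,
$$
where $K_j$ is a nonempty sum of products of $n-1$ matrices $(G^k_i)^{-1}$, \emph{all taken with a plus sign}. By \eqref{GK}, $K_j=c_j(\mI+O(\sigma))$, where $c_j>0$ depends only on the times. By \eqref{V1}, the kernel of $(\Gamma_0,\dots,\Gamma_n)$ has dimension $d$. So it consists of the vectors $((-1)^jK_jw)_j$, $w\in\R^d$. This proves \eqref{V2} for small $\sigma$, and fixes $\eps_*$.
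\end{proof}

Choose $l\in\N$ so large that the functions $A$ in \eqref{LIN} satisfy $|A^+|\le\eta l$ for all $\tau\le T$. If $T\le T_0$ and $T_0$ is small, we take $l=1$.

\begin{lemma}\label{REM}
Zoom $[s,t]$. Fix $x$, a configuration $\omega$, and times $r_0<\dots<r_n$ in $(0,1)$ with $r_n-r_0\le1/l$. Let $F(z_0,\dots,z_n)$ be the end point of the path with the jumps $\omega\cup(r_j,z_j)_{0\le j\le n}$. Let $F_j$ be the restriction of $F$ to $\{z_j=0\}$. Then for every Borel set $E\subset\R^{nd}$,
$$
\pi^{\otimes(n+1)}(F\in E)\lesssim\sum_{j=0}^n\pi^{\otimes n}(F_j\in E),
$$
uniformly in $x$, $\omega$ and the times.
\end{lemma}

\begin{proof}
Fix $j$ and $z_j$. By \eqref{LIN} and \eqref{V1}, the smooth map $(z_i)_{i\ne j}\mapsto F(z)$ has a Jacobian comparable to $v_j$ in absolute value, and satisfies $|F(z)-F(z')|\gtrsim v_j|z-z'|$. It is thus injective with an open and closed image. Hence it is a diffeomorphism of $\R^{nd}$.

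For $y\in\R^{nd}$ and $\zeta\in\R^d$, let $z(y,\zeta)$ be the unique point with $F(z)=y$ and $z_j=\zeta$. Let $\Omega_j$ be the set of $z$ such that $|z_j|/c_j\le|z_i|/c_i$ for all $i$. Suppose that $z=z(y,\zeta)\in\Omega_j$. Since $F(z)=F(z(y,0))$, \eqref{LIN} and \eqref{V2} give
$$
|z_i-z_i(y,0)|\lesssim\frac{c_i}{c_j}|\zeta|\le|z_i| .
$$
Hence $\varrho(z_i)\lesssim\varrho(z_i(y,0))$ for all $i\ne j$. Changing variables twice, we get
\begin{align*}
\pi^{\otimes(n+1)}(\Omega_j\cap\{F\in E\})
&\lesssim\frac1{v_j}\int_E\int_{\R^d}\1_{\Omega_j}(z(y,\zeta))\,\varrho(\zeta)\prod_{i\ne j}\varrho(z_i(y,\zeta))\,\dif\zeta\,\dif y\\
&\lesssim\frac1{v_j}\int_E\prod_{i\ne j}\varrho(z_i(y,0))\,\dif y\lesssim\pi^{\otimes n}(F_j\in E).
\end{align*}
The sets $\Omega_0,\dots,\Omega_n$ cover $(\R^d)^{n+1}$, so the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{Main}(ii)--(iii), Corollary \ref{Cor} and Proposition \ref{Grad}}\label{S6}

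\subsection{Finitely many jumps}

Let $k_*:=nl$ and $k\ge k_*$. Consider the random configuration $(r_j,z_j)_{j\le k+1}$ defining $H_{k+1}$, and condition on its times. Among $r_1,\dots,r_{k_*+1}$, some $n+1$ times lie in an interval of length $1/l$. We apply Lemma \ref{REM} to these jumps, keeping the others fixed. The conditional probability of $\{\fd_\omega\le1\}$ is then at most a constant times the sum, over $j\le k_*+1$, of the same probability with the $j$-th jump deleted. Integrating over the times gives
$$
H_{k+1}\le CH_k,\qquad k\ge k_*,
$$
with $C$ independent of $k$.

If $k<k_*$, we first use $H_k\lesssim H_{k+m}$ from \eqref{MH} until the index reaches or exceeds $k_*$. Thus $H_k\le C^{k+1}H_{k_*}$ for every $k$. Together with \eqref{TW}, this proves Theorem \ref{Main}(ii). \qed

\subsection{Kinetic systems}

Let $n=2$ and $T\le T_0$, and zoom $[s,t]$. We must estimate $H_2$. Let $\xi(r)=(\xi_1(r),\xi_2(r))$ be the difference at time $r$ between the forward trajectory of $x$ and the backward trajectory of $y$. Then $|\xi(r)|\asymp\fd$ and $\fm=\min_r|\xi_2(r)|$.

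If $\zeta$ solves a linear equation as in \eqref{LIN}, then $\dot\zeta_1=O(\tau^{\eps_0}|\zeta|)$. Therefore
\begin{equation}\label{KIN}
\zeta_2(q)-\zeta_2(r)=(q-r)\big(E\zeta_1(r)+O(\tau^{\eps_0})|\zeta(r)|\big)\quad\text{for some }E\in\cE_2 .
\end{equation}
We decrease $T_0$ so that the right side has length $\asymp|q-r||\zeta(r)|$ whenever $|\zeta_2(r)|\le|\zeta_1(r)|$.

Fix times $r\ne q$. Let $F(z,z')$ be the end point of the path with the jump $z$ at time $r$ and the jump $z'$ at time $q$. As in Lemma \ref{REM}, $F$ is a diffeomorphism with Jacobian $\asymp|q-r|^d$. We claim that
\begin{equation}\label{TWO}
F(z,z')=y\quad\Longrightarrow\quad|\xi_2(q)|\asymp|q-r||z|,\qquad|\xi_2(r)|\asymp|q-r||z'| .
\end{equation}
By symmetry, let $r<q$. Just after time $r$, the path differs from the forward trajectory of $x$ by $(z,0)$. At time $q$, its second block equals that of the backward trajectory of $y$. So \eqref{KIN} gives the first relation. The second follows in the same way, going backward from time $q$.

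We next show that
\begin{equation}\label{H2}
H_2\asymp\<\fd\>^{-d-\alpha}\int_0^1\<\xi_2(r)\>^{-d-\alpha}\dif r .
\end{equation}

{\it Lower bound.} Let $|q-r|\ge\frac14$. By \eqref{TWO}, the solution of $F(z,z')=y$ satisfies $|z|\lesssim\fd$ and $|z'|\lesssim|\xi_2(r)|$. Since $F$ is Lipschitz,
$$
\pi^{\otimes2}(|F-y|\le1)\gtrsim\<\fd\>^{-d-\alpha}\<\xi_2(r)\>^{-d-\alpha}.
$$
Integrate over $r$ and $q$.

{\it Upper bound.} We may assume that $\fd$ is large. Then $|F-y|\le1$ forces $|z|\vee|z'|\ge c\fd$. By symmetry it is enough to treat $|z|\ge c\fd$, where $\varrho(z)\lesssim\fd^{-d-\alpha}$. It remains to check that
$$
\iint\1_{|F(z,z')-y|\le1}\,\varrho(z')\dif z\dif z'\lesssim\<\xi_2(r)\>^{-d-\alpha}.
$$
For fixed $z'$, the admissible $z$ form a set of bounded diameter by \eqref{LIN}. So the left side is bounded, and we may assume that $|\xi_2(r)|$ is large. Moving $y$ by at most $1$ changes $\xi_2(r)$ by $O(1)$. Hence \eqref{TWO} gives $|z'|\gtrsim|\xi_2(r)|/|q-r|$ on the domain of integration. This domain has volume $\lesssim|q-r|^{-d}$. The left side is thus at most $C|q-r|^\alpha|\xi_2(r)|^{-d-\alpha}$. This proves \eqref{H2}.

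Finally, let $r_*$ minimize $|\xi_2|$. We claim that $|\xi_2(r)|\asymp\fm+\fd|r-r_*|$. The upper bound is clear. If $|\xi_2(r_*)|>|\xi_1(r_*)|$, then $\fm\asymp\fd$ and the lower bound is clear too. Otherwise \eqref{KIN} gives
$$
2|\xi_2(r)|\ge|\xi_2(r)-\xi_2(r_*)|\gtrsim\fd|r-r_*|,
$$
and the claim follows. Since $d+\alpha>1$ and $\fm\lesssim\fd$, we conclude that
$$
\int_0^1\<\xi_2(r)\>^{-d-\alpha}\dif r\asymp\<\fd\>^{-1}\<\fm\>^{1-d-\alpha}.
$$
With \eqref{H2} and \eqref{TW2}, this proves Theorem \ref{Main}(iii). \qed

\subsection{Proof of Corollary \ref{Cor}}

Zoom $[s,t]$. For the lower bounds, take $n$ jump times at mutual distance at least $1/(2n)$. The end point is a bi-Lipschitz bijection of the $n$ jumps. This follows from \eqref{LIN} if $n=1$, and from \eqref{LIN} and \eqref{V1} if {\bf (H$_\sharp$)} holds and $T\le T_0$. Hence $H_n\gtrsim\<\fd\>^{-n(d+\alpha)}$, and \eqref{TW} applies.

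For the upper bounds we may assume that $\fd$ is large, so $H_0=0$. If $\omega$ has $k$ jumps and $\fd_\omega\le1$, then by \eqref{LIN} one of them has size at least $R:=c\fd/k$. Fix the other jumps, and let $S$ be the set of values $(r,z)$ of this one with $|z|\ge R$ and $\fd_\omega\le1$. Each time section of $S$ has bounded diameter. So $S$ has probability $\lesssim R^{-d-\alpha}$, and $H_k\lesssim k^{d+\alpha+1}\fd^{-d-\alpha}$.

Suppose now that $n\ge2$, and let $(r,z),(r',z')\in S$ with $r<r'$. The two paths differ by $O(1)$ at time $1$, hence also just after time $r'$. There the second block of their difference is
$$
\cR_{21}(r',r)z=(r'-r)\big(E+O(r'-r)\big)z,\qquad E\in\cE_2 .
$$
So for a fixed small $c_0>0$, the inequality $r'-r\le c_0$ implies $r'-r\lesssim1/R$. The time projection of $S$ therefore has measure $\lesssim1/R$, and $H_k\lesssim k^{d+\alpha+2}\fd^{-d-\alpha-1}$. In both cases we sum over $k$ in \eqref{TW}. \qed

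\subsection{Proof of Proposition \ref{Grad}}

For $0<u<t$, let $E_R:=\{y:y_1>R,\ y_2>(t-u)y_1\}$. We claim that
\begin{equation}\label{BIG}
\lim_{R\to\infty}R^\alpha\,\mP_x(X_t\in E_R)=\frac1\alpha\int_0^u\mE_x\big[a(X_r)^\alpha\big]\dif r .
\end{equation}
This is an instance of the principle of one big jump, cf.\ \cite{HL}, and we give the argument.

Call a jump of $L$ large if its size exceeds $R^{3/4}$. The number $\mathcal N$ of large jumps before time $t$ satisfies $\mE[\mathcal N;\mathcal N\ge2]=O(R^{-3\alpha/2})$. The integral of $a(X_{r-})$ against the other jumps is a martingale. By Kunita's inequality, its supremum on $[0,t]$ has $q$-th moment $O(R^{3q/4})$ for every $q\ge2$. So this supremum exceeds $R^{7/8}$ with probability $o(R^{-\alpha})$.

Outside an event of probability $o(R^{-\alpha})$, there are thus two possibilities. Either $X_t=O(R^{7/8})$, or
$$
X_t=Z\cdot(1,t-r)+O(R^{7/8}),
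$$
where $r$ is the time of the only large jump and $Z=\Delta X^1_r$. Up to that event, $\{X_t\in E_R\}$ lies between two events of the form ``$X^1$ has a jump larger than $(1+o(1))R$ before time $u+o(1)$''. The jumps of $X^1$ have compensator $a(X_r)^\alpha|z|^{-1-\alpha}\dif z\dif r$. This proves \eqref{BIG}.

The supremum in the proposition is at least $\mP_x(X_t\in E_R)/\mP_{x'}(X_t\in E_R)$. Let $R\to\infty$ and then $u\to0$. By \eqref{BIG} and the right continuity of $X$, this ratio tends to $(a(x)/a(x'))^\alpha$. \qed

\end{document}
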